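\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools,bbm,hyperref}
\usepackage[margin=1.14in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}_\Sigma}
\newcommand{\one}{\mathbbm{1}}
\newcommand{\w}{\mathsf{w}}
\newcommand{\rW}{\mathrm{W}^*}
\newcommand{\oV}{\overline{V}}
\DeclareMathOperator{\Hess}{Hess}
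\DeclareMathOperator{\Lip}{Lip}
\DeclarePairedDelimiter{\ip}{\langle}{\rangle}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}

\title[Uniqueness of viscosity solutions in non-commutative variables]{Uniqueness and Non-uniqueness of Viscosity Solutions in Non-commutative Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gangbo, Jekel, Nam and Palmer showed that the value function of a control problem with free individual noise and classical common noise is a viscosity solution on the space of laws of $d$ non-commuting variables. We determine whether it is the only Lipschitz solution. For $d=1$ it is. For every $d\ge2$, even the quadratic Hamiltonian with zero terminal data admits a continuum of them. Uniqueness is restored for all $d$ when test functions are only required to be $C^{1,1}$ in space and to lie in the domain of the generator of the noise. If test functions may also have operator coefficients, we obtain a comparison principle for semicontinuous sub- and supersolutions, with both noises and with non-convex Hamiltonians.
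\end{abstract}

\maketitle

\section{Introduction}

\subsection{Context and motivation}

Control problems for tuples of large random matrices lead to control problems whose state is a non-commutative law. Gangbo, Jekel, Nam and Palmer \cite{GJNP} formulated these problems with two noises, a free Brownian motion and a classical common Brownian motion. They proved that the value function is a \emph{free viscosity solution} of a Hamilton--Jacobi equation \cite[Theorem 4.9]{GJNP}. In \cite{GJNP2} they identified it with the matrix limit under convexity assumptions. Their comparison principle \cite[Theorem 4.13]{GJNP} concerns a second notion of solution and excludes the free noise. It was therefore left open whether the equation characterizes the value function.

For classical probability measures, comparison with individual and common noise is well developed. See Cosso--Gozzi--Kharroubi--Pham--Rosestolato \cite{CGKPR}, Bayraktar--Ekren--Zhang \cite{BEZ}, Daudin--Jackson--Seeger \cite{DJS} and Zhou--Touzi--Zhang \cite{ZTZ}. Bertucci--Lions--Souganidis \cite{BLS} recently proved a comparison principle for the control of the Dyson equation, which corresponds to $d=1$, using their own notion of solution and one-dimensional optimal transport. For $d\ge2$ several of the usual tools are missing. The space of laws is not separable, matrix laws are not dense in it, and convergence of moments does not imply Wasserstein convergence \cite[\S5.4--5.5]{GJNS}.

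\subsection{The equation and its test functions}

Let $\Sigma_d^2$ be the space of laws of self-adjoint $d$-tuples in non-commutative $L^2$ spaces, with the Wasserstein metric $d_W$ of Biane--Voiculescu \cite{BV}. For $\beta_C,\beta_F\ge0$ we study
\begin{equation}\label{eq:HJ}
-\partial_tV+H(X,-\nabla V)-\frac{\beta_C^2}{2}\Delta V-\frac{\beta_F^2}{2}\Theta V=0,\qquad V(T,\cdot)=g,
\end{equation}
where $V(t,X)$ depends only on the law of $X$. Here $\Delta V=\Hess V[\one,\one]$ with $\one=(1,\dots,1)$, and $\Theta V=\Hess V[S,S]$ for a standard semicircular tuple $S$ that is free from $X$.

The class $\cX$ of test functions in \cite{GJNP} consists of the functions $\Phi(t,X)$ of the law of $X$ with the following properties. They are $C^{1,1}$ in $(t,X)$. For bounded $B$, the derivative $\Hess\Phi(t,X)[A,B]$ exists, is continuous in $t$, and satisfies
\begin{equation}\label{eq:hess}
\big|\Hess\Phi(t,X)[A,B]-\Hess\Phi(t,Y)[A,B]\big|\le K\norm{X-Y}_2\norm{A}_2\norm{B}_\infty .
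\end{equation}
We will see that this class is too small when $d\ge2$. We enlarge it by dropping the conditions on the Hessian and defining the linear part of \eqref{eq:HJ} as the generator of the heat semigroup. Solutions with respect to the enlarged class are called \emph{tracial}. If test functions may in addition have operator coefficients, as $\norm{X-X_0}_2^2$ does, solutions are called \emph{strong}. Strong solutions are tracial, and tracial solutions are free.

\subsection{Overview of results and organization}

The following results hold for all $T>0$ and $\beta_C,\beta_F\ge0$. ``Lipschitz'' always means Lipschitz in $X$, uniformly in $t$.
\begin{enumerate}
\item Strong semicontinuous sub- and supersolutions of linear growth satisfy a comparison principle, with no convexity assumption on $H$ (Theorem \ref{thm:comparison}). Under Assumption \textbf{A} of \cite{GJNP}, the value function $\oV$ is the unique strong solution (Theorem \ref{thm:strong}). This strengthens \cite[Theorem 4.9]{GJNP} and adds uniqueness.
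\item Under the same assumption, $\oV$ is the unique Lipschitz tracial solution. If $d=1$, it is also the unique Lipschitz free viscosity solution (Theorem \ref{thm:tracial}).
\item If $d\ge2$, $H(X,p)=\frac12\norm{p}_2^2$ and $g=0$, there is a continuum of bounded Lipschitz free viscosity solutions (Theorem \ref{thm:counter}).
\end{enumerate}
Thus the definition in \cite{GJNP} yields uniqueness among Lipschitz functions exactly when $d=1$. In (2), the Lipschitz hypothesis cannot be weakened to semicontinuity (\S\ref{subsec:usc}), and we do not decide whether continuity suffices. We do not discuss existence for non-convex $H$.

The proof of (1) inserts a $C^{1,1}$ function between the sub- and supersolution and propagates it by the heat semigroup for a short time. The insertion is that of Lasry--Lions \cite{LL} and Ilmanen; see Bernard \cite{Ber}. Inf-convolutions of tracial functions appear in \cite{GJNS}. Treating a singular term through its semigroup goes back to Tataru \cite{Tat}. In free probability, Jekel \cite{Jek} defines Laplacians of non-smooth functions in this way. The example in (3) combines Lindeberg's replacement method with property (T), which was used to separate laws in \cite[\S5.5]{GJNS}. It is related in spirit to the theorem of Nemirovskii--Semenov \cite{NS} on the failure of $C^2$ approximation in Hilbert space.

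In \S\ref{sec:prelim} we introduce the test functions, and in \S\ref{sec:control} we recall the control problem. We prove (1) and (2) in \S\ref{sec:viscosity} and (3) in \S\ref{sec:examples}. Appendix \ref{app} contains the approximation arguments for $d=1$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Von Neumann algebras and non-commutative laws}

All algebras are tracial $\rW$-algebras, embeddings preserve the trace, and ``separable'' means having separable predual. We fix an algebra $\cM$ with the following property.
\begin{itemize}
\item[(U)] If $\cA\subset\cB$ are separable, every embedding $\cA\to\cM$ extends to $\cB$.
\end{itemize}
To construct it, start from $\cM_0=\mathbb C$. Let $\cM_{\gamma+1}$ be the free product over $\cM_\gamma$ of the algebras $\cM_\gamma*_{\cA}\cB$, taken over representatives of all such extension problems for $\cM_\gamma$. Take inductive limits at limit ordinals, and stop at $\omega_1$. Every separable subalgebra lies in some $\cM_\gamma$ with $\gamma<\omega_1$, so (U) holds.

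Let $\cH=L^2(\cM)^d_{\rm sa}$, a real Hilbert space with norm $\norm{\cdot}$, and put $\w(X)=1+\norm{X}^2$. The resolvents of the components of $X$ generate a separable algebra $\rW(X)$. We denote the conditional expectation onto it by $E_X$.

For separable $\cA\subset\cM$, write $X\sim_\cA X'$ if some embedding of $\cA\vee\rW(X)$ into $\cM$ fixes $\cA$ and sends $X$ to $X'$. We omit $\cA$ when $\cA=\mathbb C$. We will often use the following consequence of (U): if $X\sim_\cA X'$, then for every $Y$ there is $Y'$ with $(X,Y)\sim_\cA(X',Y')$. In particular
\[
d_\cA(X,Y)=\inf\{\norm{X-Y'}:Y'\sim_\cA Y\}
\]
is a pseudometric, and the quotient of $(\cH,d_{\mathbb C})$ by $\sim$ is $(\Sigma_d^2,d_W)$.

A function on $\cH$ is \emph{tracial over $\cA$} if it is constant on the classes of $\sim_\cA$. It is \emph{tracial} if $\cA=\mathbb C$, and \emph{relatively tracial} if it is tracial over some separable $\cA$. Tracial functions are the tracial $\rW$-functions of \cite{GJNP}.

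\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item[(i)] If $f$ is tracial and differentiable, then $E_X\nabla f(X)=\nabla f(X)$.
\item[(ii)] Suppose $E_{X_0}B=B$ and $X_n\to X_0$. Then $E_{X_n}B\to B$. If moreover $B_n\to B$, $(X_n',B_n')\sim(X_n,B_n)$ and $X_n'\to X_0$, then $B_n'\to B$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $E_XY=0$. By (U) there are $Y_1,Y_2,\dots$, free over $\rW(X)$, with $(X,Y_n)\sim(X,Y)$. They are orthogonal, have equal norms, and satisfy $\ip{\nabla f(X),Y_n}=\ip{\nabla f(X),Y}$. By Bessel's inequality this number is zero.

(ii) Given $\eta>0$, choose a self-adjoint tuple $a$ of polynomials in the resolvents with $\norm{a(X_0)-B}<\eta$. The map $a:\cH\to\cH$ is Lipschitz. Now use $\norm{E_{X_n}B-B}\le\norm{a(X_n)-B}$ and $\norm{B_n'-a(X_n')}=\norm{B_n-a(X_n)}$.
\end{proof}

\subsection{Inf- and sup-convolutions}

A continuous $f$ is \emph{$K$-semiconcave} if $f(X+Y)+f(X-Y)-2f(X)\le K\norm{Y}^2$, and \emph{$K$-semiconvex} if $-f$ is $K$-semiconcave. It is both exactly when $\nabla f$ exists and is $K$-Lipschitz. The operations
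\[
f_\epsilon(X)=\inf_Y\Big\{f(Y)+\frac{\norm{X-Y}^2}{2\epsilon}\Big\},\qquad
f^\epsilon(X)=\sup_Y\Big\{f(Y)-\frac{\norm{X-Y}^2}{2\epsilon}\Big\}
\]
preserve Lipschitz constants and, by (U), traciality over $\cA$. We recall two facts from \cite{LL,Ber}. If $f$ is $K$-semiconcave and $2K\epsilon\le1$, then $f^\epsilon$ is $2K$-semiconcave and $\epsilon^{-1}$-semiconvex. If $f$ is $\Lambda$-Lipschitz, then $(f_{2\epsilon})^\epsilon$ is $\Lambda$-Lipschitz, its gradient is $\epsilon^{-1}$-Lipschitz, and
\begin{equation}\label{eq:LL}
f-\Lambda^2\epsilon\le f_{2\epsilon}\le(f_{2\epsilon})^\epsilon\le f.
\end{equation}

\subsection{The heat semigroup and test functions}

Let $W$ be a real Brownian motion and $S$ a $d$-dimensional free Brownian motion. Put $\xi_h=\beta_CW_h\one+\beta_FS_h$, so that $\bE\norm{\xi_h}^2=\sigma^2h$ with $\sigma^2=d(\beta_C^2+\beta_F^2)$. For continuous $f$ of quadratic growth that is tracial over $\cA$, define
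\[
P_hf(X)=\bE f(X+\xi_h),\qquad\text{where $S$ is free from }\cA\vee\rW(X).
\]
By uniqueness of free products, this does not depend on $S$ or $\cA$. It defines a semigroup which is order preserving, commutes with translations, and preserves traciality over $\cA$. One $S$ can serve for finitely many points at once, so $P_h$ also preserves Lipschitz and semiconcavity constants. If $\nabla f$ is $K$-Lipschitz, then
\begin{equation}\label{eq:heatgrad}
\ip{\nabla P_hf(X),Y}=\bE\ip{\nabla f(X+\xi_h),Y}\qquad\text{for $S$ free from }\cA\vee\rW(X,Y).
\end{equation}
Together with Taylor's formula this gives
\begin{equation}\label{eq:heat}
|P_hf-f|\le\tfrac12K\sigma^2h,\qquad\norm{\nabla P_hf-\nabla f}\le K\sigma\sqrt h.
\end{equation}
For functions of $z=(t,X)$ we write $Q_h\Phi(t,X)=P_h[\Phi(t+h,\cdot)](X)$.

\begin{definition}\label{def:test}
Let $I$ be a relatively open interval in $[0,\infty)$. A function $\Phi$ on $I\times\cH$ is \emph{regular} if it is tracial over one separable algebra for all $t$, if $\nabla\Phi(t,\cdot)$ is Lipschitz uniformly in $t$, and if
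\[
|\Phi(t,X)|\le C\w(X),\qquad|\Phi(t,X)-\Phi(s,X)|\le C|t-s|\w(X).
\]
A regular $\Phi$ is a \emph{test function} if, at every $z_0\in I\times\cH$, the following limit exists:
\[
G\Phi(z_0)=\lim_{h\downarrow0,\ z\to z_0}\frac{Q_h\Phi(z)-\Phi(z)}{h}.
\]
\end{definition}

For regular $\Phi$, Taylor's formula with step $\sqrt{|t-s|}$ shows that $\nabla\Phi$ is jointly continuous. Let $\Phi$ be a test function over $\cA$, let $z_0=(t_0,X_0)$, and let $S$ be free from $\cA\vee\rW(X_0)$. Then, uniformly over random $D$ with $\bE\norm{D}^2\le Ch^2$,
\begin{equation}\label{eq:expansion}
\bE\,\Phi(t_0+h,X_0+\xi_h+D)=\Phi(z_0)+hG\Phi(z_0)+\bE\ip{\nabla\Phi(z_0),D}+o(h).
\end{equation}

There are two basic sources of test functions. First, every $\Phi\in\cX$ is one. Its $C^{1,1}$ bounds hold on all of $\cH$, because a failure would be witnessed in a separable subalgebra, and the It\^o formula \cite[Lemma 4.5]{GJNP} with zero drift gives
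\[
G\Phi=\partial_t\Phi+\frac{\beta_C^2}2\Delta\Phi+\frac{\beta_F^2}2\Theta\Phi .
\]
Second, if $f$ is regular on $[0,\infty)\times\cH$, the semigroup property shows that
\begin{equation}\label{eq:resolvent}
R_\delta f=\int_0^\infty e^{-s}Q_{\delta s}f\,ds\quad\text{is a test function, with}\quad GR_\delta f=\frac{R_\delta f-f}{\delta}.
\end{equation}
This gives enough test functions for a variational principle, by the method of Borwein--Preiss \cite{BP} and Deville--Godefroy--Zizler \cite{DGZ}.

\begin{lemma}\label{lem:VP}
Let $J\subset[0,T]$ be a compact interval. Let $F:J\times\cH\to[-\infty,\infty)$ be upper semicontinuous, tracial over $\cA$, and with finite supremum. For every $\eta>0$ there is a test function $\pi$, tracial over $\cA$, such that $|\pi|+\norm{\nabla\pi}+|G\pi|\le\eta$ and $F-\pi$ attains its maximum.
\end{lemma}

\begin{proof}
Put $\varrho((t,X),(s,Y))=|t-s|+d_\cA(X,Y)$. Apply \eqref{eq:LL} and then \eqref{eq:resolvent} to $\min\{1,2^n\varrho(\cdot,z)\}$, with small parameters depending only on $n$. This gives a test function $\pi_{n,z}$ with $\pi_{n,z}(z)\le\frac14$ and with $\pi_{n,z}\ge\frac34$ wherever $\varrho(\cdot,z)\ge2^{-n}$. Its supremum norm, its Lipschitz constants, that of its gradient, and the quotients $|Q_h\pi_{n,z}-\pi_{n,z}|/h$ are bounded by a constant $C_n$ independent of $z$. Choose $c_n\downarrow0$ with $3\sum c_nC_n\le\eta$.

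Let $F_0=F$. Recursively choose $z_n$ with $F_{n-1}(z_n)>\sup F_{n-1}-c_n/8$, and put $F_n=F_{n-1}-c_n\pi_{n,z_n}$. Then
\[
F_n(z_{n+1})>F_n(z_n)-c_n/8>\sup F_{n-1}-c_n/2,
\]
which forces $\varrho(z_{n+1},z_n)<2^{-n}$. Replacing each $z_{n+1}$ by an equivalent point, we may assume that $(z_n)$ is Cauchy in norm. The sum $\pi=\sum c_n\pi_{n,z_n}$ is a test function by dominated convergence. Since $F_n\to F-\pi$ uniformly, $(z_n)$ is a maximizing sequence for $F-\pi$, and its limit is a maximum point.
\end{proof}

\section{The control problem}\label{sec:control}

\subsection{Setup and assumptions}

In our notation, \textbf{Assumption A} of \cite{GJNP} reads as follows. Here $E$ is any trace-preserving conditional expectation.
\begin{enumerate}
\item[(a)] The control set $\bA\subset\cH$ is closed and convex, contains $0$, and is stable under embeddings and under $E$.
\item[(b)] The drift $b:\cH\times\bA\to\cH$ commutes with embeddings. It is uniformly continuous on bounded sets, affine in $\alpha$, and Lipschitz in $X$ uniformly in $\alpha$. If $EX=X$, then $b(X,E\alpha)=Eb(X,\alpha)$.
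\item[(c)] The costs $L(X,\alpha)$ and $g(X)$ are tracial and uniformly Lipschitz in $X$, and $g$ is bounded below. The function $L$ is uniformly continuous on bounded sets and convex in $\alpha$. If $EX=X$, then $L(X,E\alpha)\le L(X,\alpha)$. Finally,
\[
C^{-1}\norm{\alpha}^2-C\le L(X,\alpha)\le C(1+\norm X+\norm\alpha^2).
\]
\end{enumerate}
These conditions imply $\norm{b(X,\alpha)}\le C(1+\norm X+\norm\alpha)$ \cite[Remark 3.2]{GJNP}.

A policy on $[s,t]$ from $X$ has three parts: a filtration of separable algebras whose first member contains $\rW(X)$, a compatible free Brownian motion $S$ with $S_s=0$, and a square integrable $\bA$-valued process $\alpha$. The process is progressive for this filtration and for that of $W$. The trajectory solves
\[
dX_r=b(X_r,\alpha_r)\,dr+\beta_C\one\,dW_r+\beta_F\,dS_r,\qquad X_s=X.
\]
Taking the infimum over all policies, set
\[
\cV_{s,t}f(X)=\inf\bE\Big[\int_s^tL(X_r,\alpha_r)\,dr+f(X_t)\Big],\qquad\oV(t,\cdot)=\cV_{t,T}\,g.
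\]
By (U), $\oV$ is the value function of \cite{GJNP}. The Hamiltonian is
\begin{equation}\label{eq:H}
H(X,p)=\sup_{\alpha\in\bA}\{\ip{b(X,\alpha),p}-L(X,\alpha)\}.
\end{equation}

\subsection{Properties of the value function and the Hamiltonian}

\begin{proposition}[{\cite[Lemma 3.9 and Propositions 3.12, 4.7, 4.8]{GJNP}}]\label{prop:DPP}
Suppose that Assumption \textbf{A} holds, and let $f$ be tracial, Lipschitz and bounded below. Then so is $\cV_{s,t}f$, with a Lipschitz bound that is uniform in $s,t$ and depends on $f$ only through $\Lip f$. For $r\le s\le t$ we have $\cV_{r,t}f=\cV_{r,s}\cV_{s,t}f$. The function $\oV$ is continuous and has linear growth.
\end{proposition}

\begin{lemma}
Under Assumption \textbf{A}, every $\alpha$ that is within $1$ of optimal in \eqref{eq:H} satisfies $\norm\alpha\le C(1+\norm X+\norm p)$. Moreover, for some constant $C_H$,
\begin{equation}\label{eq:Hlip}
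\begin{aligned}
|H(X,p)-H(Y,p)|&\le C_H(1+\norm p)\norm{X-Y},\\
|H(X,p)-H(X,q)|&\le C_H(1+\norm X+\norm p+\norm q)\norm{p-q}.
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
Comparison with the control $0$ gives $\norm\alpha^2\le C(1+\norm X)+C(1+\norm X+\norm\alpha)\norm p$, which is the first claim. This bound and the growth of $b$ give the second line of \eqref{eq:Hlip}. The first line holds for each term of the supremum.
\end{proof}

\section{Viscosity Solutions}\label{sec:viscosity}

\begin{definition}\label{def:solution}
Let $u:[0,T]\times\cH\to\bR$ be tracial, with $|u(t,X)|\le C(1+\norm X)$. A test function $\Phi$ on $I\times\cH$, with $I\subset[0,T)$, \emph{touches $u$ from above} at $z_0=(t_0,X_0)$ if $\Phi\ge u$ on $I\times\cH$ with equality at $z_0$. We call $u$ a \emph{strong subsolution} if it is upper semicontinuous, $u(T,\cdot)\le g$, and
\begin{equation}\label{eq:sub}
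-G\Phi(z_0)+H(X_0,-\nabla\Phi(z_0))\le0
\end{equation}
whenever a test function $\Phi$ touches $u$ from above at $z_0$. We call $u$ a \emph{tracial subsolution} if \eqref{eq:sub} is required only for tracial $\Phi$. We call it a \emph{free subsolution} if \eqref{eq:sub} is required only for $\Phi\in\cX$ with $\Phi\ge u$ on $[0,T]\times\cH$.

A function $v$ is a \emph{supersolution} of a given type if $-v$ is a subsolution of that type for the data $-H(X,-p)$ and $-g$. A \emph{solution} is both a subsolution and a supersolution.
\end{definition}

Free solutions are those of \cite[Definition 4.2]{GJNP}, except that we assume linear growth in place of one-sided bounds, since $\oV$ can be unbounded. The examples in \S\ref{sec:examples} are bounded and fit both conventions.

\subsection{Comparison principle}

In this subsection $H$ is any function satisfying \eqref{eq:Hlip}, and $g$ is tracial and Lipschitz. We begin with a mean value inequality that does not involve the equation.

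\begin{lemma}\label{lem:touch}
Let $u$ be tracial, upper semicontinuous and of linear growth. Let $0<h\le1$ and $0\le t_0\le T-h$. Let $\phi\ge u(t_0+h,\cdot)$ be relatively tracial and $C^{1,1}$. Suppose that, for some $X_0,B\in\cH$ and $c\in\bR$,
\[
u(t_0,X_0)>P_h\phi(X_0+hB)+ch.
\]
Then a test function $\Phi$ touches $u$ from above at a point $(t,X)$ with $s=t_0+h-t\in(0,2h]$, and at this point
\[
-G\Phi\ge c+\ip{p,B}+h^{-1/2}r^2-(3\sigma^2+1)\sqrt h,\qquad\norm{\nabla\Phi-p}\le(6r+1)\sqrt h,
\]
where $r=\norm{X-X_0}$ and $p=\nabla P_s\phi(X+sB)$.
\end{lemma}

\begin{proof}
With $s,r,p$ regarded as functions of $(t,X)$, put $\gamma=\sqrt h(1+s/h)\le3\sqrt h$ and
\[
\Psi(t,X)=P_s\phi(X+sB)+cs+\gamma r^2 .
\]
For $s>0$ this is a test function, with
\[
-G\Psi=\ip{p,B}+c+h^{-1/2}r^2-\gamma\sigma^2,\qquad\nabla\Psi=p+2\gamma(X-X_0).
\]
By \eqref{eq:heat} and the growth of $u$, the function $u-\Psi$ is bounded above on $J\times\cH$, where $J=[t_0-h,t_0+h]\cap[0,T]$. It is positive at $(t_0,X_0)$ and nonpositive for $s=0$.

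Apply Lemma \ref{lem:VP} to $u-\Psi-\eta/(t-t_0+h)$. For small $\eta\le\sqrt h$, the maximum is attained neither at $t=t_0+h$ nor at $t=t_0-h$. On a small interval around the time of the maximum, take $\Phi=\Psi+\eta/(t-t_0+h)+\pi$ plus a constant. The second term contributes a positive amount to $-G\Phi$, and the estimates follow.
\end{proof}

\begin{proposition}\label{prop:short}
For each $K$ there are $h_K,C_K>0$ with the following property. Let $u$ be a strong subsolution and $h\le h_K$. Let $\phi\ge u(t_0+h,\cdot)$ be relatively tracial, with $\norm{\nabla\phi(0)}+\Lip\nabla\phi\le K$. Then for every $X_0$,
\[
u(t_0,X_0)\le P_h\phi(X_0)-hH(X_0,-\nabla\phi(X_0))+C_K\w(X_0)h^{3/2}.
\]
\end{proposition}

\begin{proof}
Suppose $u(t_0,X_0)>P_h\phi(X_0)+ch$, and apply Lemma \ref{lem:touch} with $B=0$. By \eqref{eq:heat}, $\norm{\nabla\Phi(t,X)-\nabla\phi(X_0)}\le C(r+\sqrt h)$. Hence \eqref{eq:sub} and \eqref{eq:Hlip} give
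\[
c+H(X_0,-\nabla\phi(X_0))\le C(1+\norm{X_0}+r)(r+\sqrt h)-h^{-1/2}r^2 .
\]
For $h\le h_K$, Young's inequality bounds the right side by $C_K\w(X_0)\sqrt h$. This bounds every admissible $c$, and proves the claim.
\end{proof}

\begin{theorem}\label{thm:comparison}
Let $u$ be a strong subsolution and $v$ a strong supersolution of \eqref{eq:HJ}. Put $\Lambda_0=\max\{1,\Lip g\}$, and define $\Lambda_*$ by $1+3\Lambda_*=(1+3\Lambda_0)e^{3C_HT}$. Then
\[
u(t,\lambda)-v(t,\mu)\le\Lambda_*\,d_W(\lambda,\mu)\qquad\text{for all }t\in[0,T],\ \lambda,\mu\in\Sigma_d^2 .
\]
In particular $u\le v$.
\end{theorem}

\begin{proof}
Fix $\epsilon>0$ and let $\rho(Z)=(\epsilon^2+\norm Z^2)^{1/2}$. This function is $1$-Lipschitz and its gradient is $\epsilon^{-1}$-Lipschitz. We propagate the inequality
\begin{equation}\label{eq:induct}
u(t,X)-v(t,Y)\le\Lambda\rho(X-Y)+m\big(\w(X)+\w(Y)\big)\qquad\text{for all }X,Y
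\end{equation}
backwards in time. It holds at $t=T$ with $\Lambda=\Lambda_0$ and $m=0$. Suppose that it holds at time $t$, with $1\le\Lambda\le\Lambda_*$ and $0\le m\le1$. Below, $C$ may depend on $\epsilon$ and $\Lambda_*$.

\textbf{Step 1: Insertion.} Fix $X_0,Y_0$, and put $Z_0=X_0-Y_0$ and $p=\Lambda\nabla\rho(Z_0)$. Define
\begin{align*}
U(A)&=u(t,X_0+A)-m\w(X_0+A)-\ip{p,A},\\
V(A)&=v(t,Y_0+A)+m\w(Y_0+A)-\ip{p,A}+\Lambda\rho(Z_0),\\
\kappa(A)&=\Lambda\rho(Z_0+A)-\Lambda\rho(Z_0)-\ip{p,A}.
\end{align*}
By \eqref{eq:induct}, $U(A)-V(A')\le\kappa(A-A')$. The function $\kappa$ is $2\Lambda$-Lipschitz, and $\kappa(A)\le\norm A^2/(4e)$ with $e=\epsilon/(2\Lambda)$. Therefore
\[
f(A')=\sup_A\{U(A)-\kappa(A-A')\}
\]
is $2\Lambda$-Lipschitz and tracial over $\rW(X_0,Y_0)$, and it satisfies $U\le f_{2e}$ and $f\le V$. Let $\phi=(f_{2e})^e+\ip{p,\cdot}$. Then $\phi$ is $3\Lambda$-Lipschitz, $\Lip\nabla\phi\le2\Lambda/\epsilon$, and by \eqref{eq:LL},
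\[
u(t,X)\le\phi(X-X_0)+m\w(X),\qquad-v(t,Y)\le-\phi(Y-Y_0)+m\w(Y)+\Lambda\rho(Z_0).
\]

\textbf{Step 2: Propagation.} Apply Proposition \ref{prop:short} to these two inequalities. The constant $K$ does not depend on $X_0,Y_0$. With $q=\nabla\phi(0)$, we obtain for small $h$
\begin{align*}
u(t-h,X_0)&\le P_h\phi(0)+m\w(X_0)+m\sigma^2h-hH(X_0,-q-2mX_0)+C\w(X_0)h^{3/2},\\
-v(t-h,Y_0)&\le-P_h\phi(0)+m\w(Y_0)+m\sigma^2h+\Lambda\rho(Z_0)\\
&\qquad+hH(Y_0,-q+2mY_0)+C\w(Y_0)h^{3/2}.
\end{align*}
When we add these, the terms $P_h\phi(0)$ cancel. Since $\norm q\le3\Lambda$, \eqref{eq:Hlip} bounds the difference of the Hamiltonians by $C_H(1+3\Lambda)\norm{Z_0}+Cm(\w(X_0)+\w(Y_0))$. Hence \eqref{eq:induct} holds at time $t-h$ with the constants
\[
\Lambda+C_Hh(1+3\Lambda)\qquad\text{and}\qquad m+Ch(m+\sqrt h).
\]

\textbf{Step 3: Iteration.} Given $t<T$, take $n$ steps of size $h=(T-t)/n$. Each step multiplies $1+3\Lambda$ by $1+3C_Hh$, so $\Lambda\le\Lambda_*$ throughout. Also $m\le CTe^{CT}\sqrt h$, which is at most $1$ for large $n$. Let $n\to\infty$ and then $\epsilon\to0$, and minimize over $X,Y$ with laws $\lambda,\mu$.
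\end{proof}

\subsection{The value function}

For the rest of this section, Assumption \textbf{A} holds and $H$ is given by \eqref{eq:H}.

\begin{proposition}\label{prop:verify}
Let $V$ be tracial, continuous, Lipschitz and bounded below, and let $z_0=(t_0,X_0)$ with $t_0<T$. Suppose that, for all small $h$,
\[
V(z_0)\le\cV_{t_0,t_0+h}[V(t_0+h,\cdot)](X_0).
\]
Then \eqref{eq:sub} holds for every test function touching $V$ from above at $z_0$. If the reverse inequality holds for all small $h$, then the reverse of \eqref{eq:sub} holds for every test function touching $V$ from below at $z_0$.
\end{proposition}

\begin{proof}
Let $\Phi$ be tracial over $\cA\supset\rW(X_0)$, and put $p=\nabla\Phi(z_0)$. Measuring time from $t_0$, write trajectories as $X_s=X_0+\xi_s+D_s$, where $D_s$ is the integral of the drift.

For the first claim, use a constant control $\alpha$ and take $S$ free from $\cA\vee\rW(\alpha)$. Then $D_h/h\to b(X_0,\alpha)$ in mean square. By \eqref{eq:expansion}, $0\le G\Phi(z_0)+\ip{p,b(X_0,\alpha)}+L(X_0,\alpha)$. Taking the infimum over $\alpha$ gives \eqref{eq:sub}.

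For the second claim, choose an $h^2$-optimal policy. Its increment $S_h$ is free from $X_0$. By (U) we may move the whole policy, keeping $X_0$ fixed, so that $S_h$ is free from $\cA$. Let $N=\bE\int_0^h\norm{\alpha_s}^2ds$. Gr\"onwall's inequality gives $\bE\norm{D_s}^2\le Ch(h+N)$ for $s\le h$. Since $V$ is Lipschitz and $V\ge\Phi$,
\[
\Phi(z_0)+h^2\ge C^{-1}N-Ch+Q_h\Phi(z_0)-C\sqrt{h(h+N)}.
\]
Thus $N\le Ch$. It follows that $\bE\norm{D_h}^2\le Ch^2$ and $\bE\norm{X_s-X_0}^2\le Ch$. Now near-optimality, \eqref{eq:expansion}, and the Lipschitz continuity of $b$ and $L$ in $X$ give
\[
o(h)\ge hG\Phi(z_0)+\bE\int_0^h\big(\ip{p,b(X_0,\alpha_s)}+L(X_0,\alpha_s)\big)ds\ge h\big(G\Phi(z_0)-H(X_0,-p)\big).\qedhere
\]
\end{proof}

Propositions \ref{prop:DPP} and \ref{prop:verify}, together with Theorem \ref{thm:comparison}, give the following.

\begin{theorem}\label{thm:strong}
Under Assumption \textbf{A}, the value function $\oV$ is the unique strong solution of \eqref{eq:HJ}. It lies above every strong subsolution and below every strong supersolution.
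\end{theorem}

\subsection{Removing the coefficients}

We now show that tracial test functions suffice. We first approximate a test function with coefficients by tracial ones. The next lemma holds for any Hamiltonian.

\begin{lemma}\label{lem:approx}
Let $u$ be a tracial subsolution or, if $d=1$, a free subsolution. Let a test function $\Phi$ touch $u$ from above at $z_0=(t_0,X_0)$, and put $p=\nabla\Phi(z_0)$. For every $\eta>0$ there are $X_1,q\in\cH$ with $\norm{X_1-X_0}\le\eta$ such that:
\begin{enumerate}
\item[(i)] $-G\Phi(z_0)+H(X_1,-q)\le\eta$;
\item[(ii)] for every $B\in\cH$ there is $(X',B')\sim(X_1,B)$ with $\norm{X'-X_0}\le\eta$ and $\ip{q,B}\le\ip{p,B'}+\eta\norm B$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{Step 1: A tracial majorant.} Adding $\eta_0\norm{z-z_0}^2$ to $\Phi$ changes $G\Phi(z_0)$ by $\eta_0\sigma^2$ and leaves $p$ unchanged. We may therefore assume that
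\begin{equation}\label{eq:strict}
\Phi(z)-u(z)\ge\eta_0\norm{z-z_0}^2\qquad\text{on }J\times\cH,
\end{equation}
where $\eta_0>0$ and $J$ is a compact interval that is a neighborhood of $t_0$ in $[0,T)$. Extend $\Phi$ from $J$ to all $t\ge0$ by making it constant in $t$ on each side of $J$. Let $K\ge1$ bound $\Lip\nabla\Phi$, and put
\[
\Psi(t,X)=\inf_{X'\sim X}\Phi(t,X').
\]
Then $\Psi$ is tracial and $\Psi\le\Phi$. On $J\times\cH$ we have $\Psi\ge u+\eta_0(\norm X-\norm{X_0})^2$, and $\Psi(z_0)=u(z_0)$. By (U), $\Psi$ is $K$-semiconcave in $X$ and inherits the bounds
\[
|\Psi(t,X)-\Psi(s,X)|\le C|t-s|\w(X),\qquad|\Psi(t,X)-\Psi(t,Y)|\le C(1+\norm X+\norm Y)\norm{X-Y}.
\]
Hence $|R_\delta\Psi-\Psi|\le C\sqrt\delta\,\w$ for $\delta\le1$. Choose regular tracial functions $\Psi_n$ such that
\begin{equation}\label{eq:Psin}
\Psi\le\Psi_n\le C\w,\qquad\Psi_n\to\Psi\text{ pointwise},\qquad\Psi_n(t,\cdot)\text{ is $2K$-semiconcave}.
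\end{equation}
The sup-convolutions $\Psi(t,\cdot)^{1/n}$, for large $n$, have these properties. For a free subsolution with $d=1$, we use instead the functions of Lemma \ref{lem:one}(ii).

\textbf{Step 2: A touching point.} For small $\delta$ we have $u-R_\delta\Psi\le C-\frac{\eta_0}{2}\norm X^2$ on $J\times\cH$. The supremum $m_\delta$ of this function is at least $-C\sqrt\delta$. By dominated convergence we can choose $n$ such that $\psi=R_\delta\Psi_n$ satisfies $\sup(u-\psi)\ge m_\delta-\delta^2$.

By Lemma \ref{lem:VP}, or by Lemma \ref{lem:one}(i) in the free case, there is a tracial $\pi$ with $|\pi|+\norm{\nabla\pi}+|G\pi|\le\delta^2\w$ such that $u-\psi-\pi$ attains its maximum over $J\times\cH$ at some $z_\delta=(t_\delta,X_\delta)$. The points $z_\delta$ are bounded, and $(u-\psi)(z_\delta)\ge m_\delta-C\delta^2$. Consequently
\begin{equation}\label{eq:near}
\psi(z_\delta)\le R_\delta\Psi(z_\delta)+C\delta^2,\qquad(\Psi-u)(z_\delta)\le C\sqrt\delta .
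\end{equation}
Together with \eqref{eq:strict}, this shows that
\begin{equation}\label{eq:close}
X'\sim X_\delta\ \text{ and }\ \Phi(t_\delta,X')\le\Psi(z_\delta)+a\quad\Longrightarrow\quad\eta_0\norm{(t_\delta,X')-z_0}^2\le a+C\sqrt\delta .
\end{equation}
Replace $X_\delta$ by an equivalent point with $\Phi(z_\delta)\le\Psi(z_\delta)+\delta^2$. Then $z_\delta\to z_0$ as $\delta\to0$. So for small $\delta$, \eqref{eq:sub} applies to $\psi+\pi$ at $z_\delta$; in the free case this uses Lemma \ref{lem:one}(iii). We take $X_1=X_\delta$ and $q=\nabla(\psi+\pi)(z_\delta)$.

\textbf{Step 3: The generator.} By \eqref{eq:resolvent}, \eqref{eq:Psin} and \eqref{eq:near},
\[
G\psi(z_\delta)\le\frac{R_\delta\Phi-\Phi}{\delta}(z_\delta)+C\delta=\int_0^\infty se^{-s}\,\frac{Q_{\delta s}\Phi-\Phi}{\delta s}(z_\delta)\,ds+C\delta .
\]
The difference quotients are bounded, by \eqref{eq:heat} and regularity. So the right side tends to $G\Phi(z_0)$, which proves (i).

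\textbf{Step 4: The gradient.} Let $\norm B=1$ and $k=\delta^{1/4}$, and suppress $t_\delta$ from the notation. Choose $(X',B')\sim(X_\delta,B)$ with $\Phi(X'-kB')\le\Psi(X_\delta-kB)+k^2$. Then $\Phi(X')\le\Psi(X_\delta)+Ck$. By \eqref{eq:close}, $X'\to X_0$ uniformly in $B$. Semiconcavity of $\psi$, the bound $\psi\ge R_\delta\Psi$ and \eqref{eq:near} give
\begin{align*}
k\ip{\nabla\psi(X_\delta),B}&\le\psi(X_\delta)-\psi(X_\delta-kB)+Kk^2\le\Psi(X_\delta)-\Psi(X_\delta-kB)+Ck^2\\
&\le\Phi(X')-\Phi(X'-kB')+Ck^2\le k\ip{\nabla\Phi(X'),B'}+Ck^2 .
\end{align*}
Since $\nabla\Phi$ is continuous at $z_0$, this proves (ii).
\end{proof}

\begin{proposition}\label{prop:remove}
Every tracial supersolution is a strong supersolution. If $u$ is a tracial subsolution and a test function $\Phi$ touches $u$ from above at $z_0=(t_0,X_0)$, then
\begin{equation}\label{eq:markov}
-G\Phi(z_0)\le\ip{\nabla\Phi(z_0),b(X_0,\alpha)}+L(X_0,\alpha)\qquad\text{for all $\alpha\in\bA$ with }E_{X_0}\alpha=\alpha .
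\end{equation}
If $d=1$, the same conclusions hold for free super- and subsolutions.
\end{proposition}

\begin{proof}
Let $\Phi$ touch a supersolution $v$ from below, and put $p=\nabla\Phi(z_0)$. Lemma \ref{lem:approx}, applied to $-v$ and $-\Phi$, gives $G\Phi(z_0)\le H(X_1,q)+\eta$. Taking $B=q$ in (ii) shows that $\norm q\le\norm p+\eta$. Let $\alpha$ be $\eta$-optimal for $H(X_1,q)$; its norm stays bounded as $\eta\to0$. Apply (ii) to $B=b(X_1,\alpha)$, and choose $\alpha'$ with $(X',B',\alpha')\sim(X_1,B,\alpha)$. Then
\[
H(X_1,q)\le\ip{-p,b(X',\alpha')}-L(X',\alpha')+C\eta\le H(X',-p)+C\eta .
\]
Letting $\eta\to0$ gives the supersolution inequality.

For a subsolution, apply Lemma \ref{lem:approx} to $u$ and $\Phi$, and take $B=b(X_1,E_{X_1}\alpha)=E_{X_1}b(X_1,\alpha)$. Since $L(X_1,E_{X_1}\alpha)\le L(X_1,\alpha)$, we obtain
\[
-G\Phi(z_0)\le\eta+\ip{q,B}+L(X_1,\alpha)\le\ip{\nabla\Phi(z_0),B'}+L(X_1,\alpha)+C\eta .
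\]
By Lemma \ref{lem:basic}(ii), both $B$ and $B'$ tend to $b(X_0,\alpha)$ as $\eta\to0$.
\end{proof}

It remains to pass from the controls in \eqref{eq:markov} to all controls. The idea is that, at almost every time, only the projection of the drift onto the algebra of the current state affects the law to first order. The classical analogue without noise is in \cite[\S8.4]{AGS}.

\begin{proposition}\label{prop:lipschitz}
Let $u$ be tracial, upper semicontinuous, of linear growth, and $\Lambda$-Lipschitz. If \eqref{eq:markov} holds for all test functions touching $u$ from above, then so does \eqref{eq:sub}.
\end{proposition}

\begin{proof}
\textbf{Step 1: Controls determined by the state.} Let $t<T$, let $\alpha\in\bA$ satisfy $E_Y\alpha=\alpha$, and put $B=b(Y,\alpha)$. We claim that there is $k_0>0$, independent of $t,Y,\alpha$, such that for $k\le\min\{k_0,T-t\}$,
\begin{equation}\label{eq:step1}
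Q_ku(t,Y+kB)-u(t,Y)\ge-k\big(L(Y,\alpha)+e_k\big),
\end{equation}
where $e_k\le C(1+\norm B^2)$ and $e_k\to0$ as $k\to0$.

Put $\omega(r)=\sup_{\norm{X-Y}\le r}\norm{B-E_XB}$. Then $\omega\le\norm B$, and $\omega(0+)=0$ by Lemma \ref{lem:basic}(ii). Let $\phi\ge u(t+k,\cdot)$ be tracial, $\Lambda$-Lipschitz and $C^{1,1}$, and suppose that $u(t,Y)>P_k\phi(Y+kB)+ck$. At the touching point given by Lemma \ref{lem:touch}, use \eqref{eq:markov} with the control $E_X\alpha$. We have $\norm{b(X,E_X\alpha)-B}\le Cr+\omega(r)$ and $L(X,E_X\alpha)\le L(Y,\alpha)+Cr$. Thus
\[
c-L(Y,\alpha)\le\sup_{r\ge0}\Big\{\Lambda\omega(r)+Cr+C\sqrt k(1+r)(1+r+\norm B)-k^{-1/2}r^2\Big\}=:e_k .
\]
This $e_k$ has the stated properties and does not depend on $\phi$. By \eqref{eq:LL} we can let $\phi\to u(t+k,\cdot)$ uniformly, which proves \eqref{eq:step1}.

\textbf{Step 2: Projecting the drift.} Now fix $t_0<T$, $X_0$, and an arbitrary $\alpha\in\bA$. Put $B=b(X_0,\alpha)$, take $S$ free from $\rW(X_0,\alpha)$, and let $X_s=X_0+sB+\xi_s$. The algebra $\cN_s=\rW(X_s)$ is not random, because $W$ only adds scalars. Put $B_s=E_{\cN_s}B$.

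The map $s\mapsto B_s$ is measurable. Indeed, it takes values in a separable space, and for every $A$ the distance from $A$ to $L^2(\cN_s)^d_{\rm sa}$ is an infimum of continuous functions of $s$; polarization then gives weak measurability.

Let $s$ be a Lebesgue point of this map. Condition on $W_s$, and write $Y=X_s$. We claim that, uniformly over tracial $\Lambda$-Lipschitz functions $f$,
\begin{equation}\label{eq:step2}
P_kf(Y+kB)-P_kf(Y+kB_s)=o(k).
\end{equation}
Fix $\theta>0$, and let $\phi=(f_{2\theta k})^{\theta k}$. For $0\le r\le k$ put $j(r)=P_k\phi(Y+rB+(k-r)B_s)$. Write $P_k=P_rP_{k-r}$, and use \eqref{eq:heatgrad} with the increment $\xi_{s+r}-\xi_s$. This gives
\[
j'(r)=\bE\ip[\big]{\nabla P_{k-r}\phi\big(X_{s+r}+(k-r)B_s\big),\,B-B_s}.
\]
Replacing $B_s$ by $B_{s+r}$ inside the gradient changes this by at most $\theta^{-1}\norm B\norm{B_{s+r}-B_s}$. After the replacement the gradient lies in $L^2(\cN_{s+r})^d$, by Lemma \ref{lem:basic}(i). Its inner product with $B-B_s$ therefore equals its inner product with $B_{s+r}-B_s$. Hence
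\[
|j'(r)|\le(\Lambda+\theta^{-1}\norm B)\norm{B_{s+r}-B_s},
\]
and so $j(k)-j(0)=o(k)$. Since $|\phi-f|\le\Lambda^2\theta k$ and $\theta$ is arbitrary, \eqref{eq:step2} follows.

\textbf{Step 3: Integration.} Let $F(s)=\bE\,u(t_0+s,X_s)$, so that
\[
F(s+k)-F(s)=\bE\big[Q_ku(t_0+s,X_s+kB)-u(t_0+s,X_s)\big].
\]
Apply \eqref{eq:step1} at $(t_0+s,X_s)$ with the control $\alpha_s=E_{\cN_s}\alpha$. Assumption \textbf{A} gives
\[
\norm{b(X_s,\alpha_s)-B_s}\le C\norm{X_s-X_0},\qquad L(X_s,\alpha_s)\le L(X_0,\alpha)+C\norm{X_s-X_0}.
\]
As $u$ is Lipschitz, the quantity in brackets is at least $-Ck\w(X_s)$, for every $s$. So $F(s)+Cs$ is nondecreasing. At almost every $s$, we combine \eqref{eq:step1}, \eqref{eq:step2} and Fatou's lemma to get $F'(s)\ge-L(X_0,\alpha)-C\sqrt s$. Integrating,
\[
u(t_0,X_0)\le Q_hu(t_0,X_0+hB)+hL(X_0,\alpha)+Ch^{3/2}.
\]
If $\Phi$ touches $u$ from above at $(t_0,X_0)$, the same inequality holds for $\Phi$. Letting $h\to0$ gives the inequality in \eqref{eq:markov} for this arbitrary $\alpha$, and hence \eqref{eq:sub}.
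\end{proof}

Propositions \ref{prop:remove} and \ref{prop:lipschitz}, together with Theorem \ref{thm:strong}, give the following.

\begin{theorem}\label{thm:tracial}
Under Assumption \textbf{A}, we have $u\le\oV\le v$ for every Lipschitz tracial subsolution $u$ and every tracial supersolution $v$. In particular, $\oV$ is the unique Lipschitz tracial solution of \eqref{eq:HJ}. If $d=1$, both statements hold with ``free'' in place of ``tracial''.
\end{theorem}

\section{Examples}\label{sec:examples}

In this section $\bA=\cH$, $b(X,\alpha)=\alpha$ and $L=\frac12\norm\alpha^2$, so that $H(X,p)=\frac12\norm p^2$. These data satisfy Assumption \textbf{A}. In \S\ref{subsec:rigid} and \S\ref{subsec:nonunique} we take $d\ge2$ and $g=0$, so that $\oV=0$.

\subsection{A rigid family of laws}\label{subsec:rigid}

Let $\Omega=\{0,1\}^{\mathbb N}$ with the uniform measure, and let $\Gamma_0=C(\Omega,\{\pm1\})$. The group $\Gamma=\mathrm{SL}_3(\mathbb F_2[x])$ is a lattice in $\mathrm{SL}_3(\mathbb F_2((x^{-1})))$, so it has property (T) \cite[Theorems 1.4.15 and 1.7.1]{BHV}. Both $\Gamma_0$ and $\mathbb F_2[x]$ are countably infinite $\mathbb F_2$-vector spaces. We may thus identify $\Gamma_0$ with a group of elementary matrices in $\Gamma$.

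Voiculescu's free Gaussian functor \cite[\S2.6]{VDN} provides an algebra $\mathcal S$ generated by centered semicircular elements $s(f)$, for $f\in L^2(\Omega;\bR)$. They depend linearly on $f$, and satisfy $\tau(s(f)s(f'))=\ip{f,f'}$ and $\norm{s(f)}_\infty=2\norm f_2$. The group $\Gamma_0$ acts on $\mathcal S$ by $s(f)\mapsto s(\chi f)$. Put
\[
\cN=(\mathcal S\rtimes\Gamma_0)*_{L(\Gamma_0)}L(\Gamma),
\]
and write $u_\gamma$ for the group unitaries.

Fix a finite generating set of $\Gamma$. Let $a_1,\dots,a_{k-1}$ be the real and imaginary parts of the corresponding unitaries, and let $a_k=s(f)$. In $M_k(\cN)$, which we embed in $\cM$, define
\[
X^1(f)=\sum_{j}j\,e_{jj},\qquad X^2(f)=\sum_{j}e_{jj}\otimes a_j+\sum_{j<k}(e_{j,j+1}+e_{j+1,j}),\qquad X^i(f)=0\quad(i\ge3).
\]
The tuple $X(f)$ is affine in $f$, and the traces of its components do not depend on $f$. Let $\cF$ be the set of locally constant $f$ with $\norm f_2=1$, and let $m(f)$ be the measure of $\{f\ne0\}$.

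\begin{lemma}\label{lem:rigid}
We have $X(\chi f)\sim X(f)$ for all $\chi\in\Gamma_0$ and all $f$. There is $c>0$ such that
\[
d_{\mathbb C}(X(f),X(f'))\ge c\norm{f^2-f'^2}_1\qquad\text{for all }f,f'\in\cF .
\]
\end{lemma}

\begin{proof}
Since $\Gamma_0$ is abelian, conjugation by $u_\chi$ on $\mathcal S\rtimes\Gamma_0$ fixes $L(\Gamma_0)$. It therefore extends to an automorphism of $\cN$ fixing $L(\Gamma)$. This automorphism sends $X(f)$ to $X(\chi f)$.

The matrix units, and hence the elements $1\otimes a_j$, are polynomials in $X(f)$ that do not depend on $f$. Let $X\sim X(f)$ and $X'\sim X(f')$, and put $\delta=\norm{X-X'}$. Denote the corresponding copies of $u_\gamma$ by $w_\gamma,w'_\gamma$, and those of $s(f),s(f')$ by $y,y'$. Polynomials are $L^2$-Lipschitz on operator norm balls. So $\norm{y-y'}_2\le C\delta$, and $\norm{w_\gamma-w'_\gamma}_2\le C\delta$ for the generators $\gamma$.

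Consider the unitary representation $x\mapsto w_\gamma xw_\gamma'^*$ of $\Gamma$ on $L^2(\cM)$. By property (T), the vector $1$ is within $C\delta$ of an invariant vector. Hence $\norm{w_\gamma-w'_\gamma}_2\le C\delta$ for \emph{all} $\gamma\in\Gamma$. For $\chi\in\Gamma_0$ this gives
\[
\Big|\int\chi\,(f^2-f'^2)\Big|=\big|\tau(w_\chi yw_\chi^*y)-\tau(w'_\chi y'w_\chi'^*y')\big|\le C\delta .
\]
Now take for $\chi$ a sign of $f^2-f'^2$.
\end{proof}

Fix $\varkappa$ with $c\varkappa\ge1+2\beta_F\sqrt{dT}$. With $S$ free from $M_k(\cN)$ and $a\in\bR$, put
\[
Y_t(f,a)=\varkappa X(f)+\beta_FS_t+a\one .
\]
The vector $\one$ is orthogonal to any difference of copies of $X(f)$ and $X(f')$. So Lemma \ref{lem:rigid} gives, for $f,f'\in\cF$ and $t\le T$,
\begin{equation}\label{eq:separate}
\norm{f^2-f'^2}_1\ge1\quad\Longrightarrow\quad d_{\mathbb C}\big(Y_t(f,a),Y_t(f',a')\big)\ge1 .
\end{equation}
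In contrast, we can always shrink the support of $f$ at an arbitrarily small loss in the value of a given function in $\cX$.

\begin{lemma}\label{lem:lindeberg}
Let $\Phi\in\cX$, $t\in[0,T]$, $a\in\bR$, $f\in\cF$, and $\eta=2^{-j}$ with $j\ge1$. There are $f_l\in\cF$ with $\norm{f_l-f}_2\le5\sqrt\eta$ such that
\[
m(f_l)\to(1-\eta/2)\,m(f),\qquad\liminf_l\Phi(t,Y_t(f_l,a))\ge\Phi(t,Y_t(f,a)).
\]
\end{lemma}

\begin{proof}
Put $F(f)=\Phi(t,Y_t(f,a))$ for $f\in L^2(\Omega;\bR)$. We have $\norm{s(f)}_\infty=2\norm f_2$. So \eqref{eq:hess} shows that the second order Taylor expansion of $F$ has remainder at most $C\norm\varphi_2^3$ for an increment $\varphi$; see \cite[Lemma 4.4]{GJNP}.

For $l\ge j$, use $l$ coordinates on which $f$ does not depend to split $\Omega$ into $N=2^l$ clopen sets $\Omega_i$. Then $\varphi_i=f1_{\Omega_i}$ has $\norm{\varphi_i}_2^2=1/N$ and $m(\varphi_i)=m(f)/N$. Let $\varepsilon_i$ be independent uniform signs. Let $\zeta_i$ be independent variables taking the values $0,\sqrt2,-\sqrt2$ with probabilities $\frac12,\frac14,\frac14$. Put
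\[
f^\varepsilon=\sum_{i\le\eta N}\varepsilon_i\varphi_i+\sum_{i>\eta N}\varphi_i,\qquad f^\zeta=\sum_{i\le\eta N}\zeta_i\varphi_i+\sum_{i>\eta N}\varphi_i .
\]
By Lemma \ref{lem:rigid}, $F(f^\varepsilon)=F(f)$. Both $\varepsilon_i$ and $\zeta_i$ have mean $0$ and variance $1$. Replacing one by the other, one index at a time, changes the expectation of $F$ by at most $CN^{-3/2}$ at each step. Hence $\bE F(f^\zeta)\to F(f)$.

By the law of large numbers, $\norm{f^\zeta}_2\to1$ and $m(f^\zeta)\to(1-\eta/2)m(f)$ in probability. Also $\norm{f^\zeta-f}_2\le(1+\sqrt2)\sqrt\eta$, and $F$ is Lipschitz on bounded sets. We can therefore take for $f_l$ suitable realizations of $f^\zeta/\norm{f^\zeta}_2$.
\end{proof}

\subsection{A continuum of free viscosity solutions}\label{subsec:nonunique}

For $0<\theta\le1$ define
\begin{equation}\label{eq:v}
v(t,X)=\min\Big\{0,\ \inf\big[-\theta(T-t)(1-m(f))+2\norm{X-Y}\big]\Big\},
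\end{equation}
where the infimum is over $f\in\cF$, $a\in\bR$ and $Y\sim Y_t(f,a)$. This function is tracial, $2$-Lipschitz in $X$, $\frac12$-H\"older in $t$, and invariant under $X\mapsto X+a\one$. Moreover $v(T,\cdot)=0$ and $\inf v=\inf v(0,\cdot)=-\theta T$.

\begin{proposition}\label{prop:super}
If $\beta_C=0$, then $v$ is a free supersolution.
\end{proposition}

\begin{proof}
Let $\Phi\in\cX$ touch $v$ from below at $z_0=(t_0,X_0)$, with $t_0<T$. If $v(z_0)=0$, then $\Phi$ has a maximum at $z_0$. In that case $G\Phi(z_0)\le0$, and we are done. Otherwise, take a minimizing sequence $(f_n,a_n,Y_n)$ in \eqref{eq:v}. We may assume that $\norm{X_0-Y_n}\to r$ and $m(f_n)\to m$.

\textbf{Case 1: $r>0$.} Let $e_n$ be the unit vector in the direction of $Y_n-X_0$. Take $S$ free from $X_0$ and all the $Y_n$, so that $Y_n+\xi_h\sim Y_{t_0+h}(f_n,a_n)$. For $h<r/4$,
\[
\limsup_n v(t_0+h,X_0+\xi_h+2he_n)\le v(z_0)+h-4h .
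\]
By \eqref{eq:expansion}, it follows that $G\Phi(z_0)\le2\norm{\nabla\Phi(z_0)}-3\le\frac12\norm{\nabla\Phi(z_0)}^2$, as required.

\textbf{Case 2: $r=0$.} We show that this case cannot occur. Here $\Phi(z_0)=-\theta(T-t_0)(1-m)$. For every $f\in\cF$ we have $\Phi\le v\le-\theta(T-t_0)(1-m(f))$ at the point $(t_0,Y_{t_0}(f,a_n))$. Lemma \ref{lem:lindeberg}, applied to $f_n$, therefore gives
\[
\Phi(t_0,Y_n)\le-\theta(T-t_0)\big(1-(1-\eta/2)m(f_n)\big).
\]
Letting $n\to\infty$ shows that $m=0$. Then, for each fixed $j$,
\[
\norm{f_j^2-f_n^2}_1\ge2-2\norm{f_j}_\infty^2\,m(f_n)\longrightarrow2 .
\]
By \eqref{eq:separate}, $\norm{Y_j-Y_n}\ge1$ for all large $n$. This contradicts $Y_n\to X_0$.
\end{proof}

\begin{theorem}\label{thm:counter}
Let $d\ge2$, $T>0$ and $\beta_C,\beta_F\ge0$. For every $\theta\in(0,1]$, equation \eqref{eq:HJ} with $H(X,p)=\frac12\norm p^2$ and $g=0$ has a Lipschitz free viscosity solution $V$ with $V\le0$ and $\inf V=-\theta T$.
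\end{theorem}

\begin{proof}
Suppose first that $\beta_C=0$. We use $v$ as the obstacle in an optimal stopping problem:
\[
V(t,X)=\inf_{t\le s\le T}\cV_{t,s}[v(s,\cdot)](X).
\]
Then $-\theta T\le V\le v$ and $V(T,\cdot)=0$. The function $V$ is tracial, Lipschitz, and invariant under $X\mapsto X+a\one$.

For Lipschitz $f$ we have $|\cV_{t,s}f-f|\le C\sqrt{s-t}$. The upper bound comes from the zero control, and the lower bound from $\frac12\norm\alpha^2-\Lip(f)\norm\alpha\ge-C$. Together with Proposition \ref{prop:DPP} and the H\"older continuity of $v$, this shows that $V$ is continuous.

Since $\beta_C=0$, deterministic policies suffice, so $\cV_{t,t+h}$ commutes with infima. Thus
\[
\cV_{t,t+h}[V(t+h,\cdot)]=\inf_{t+h\le s\le T}\cV_{t,s}[v(s,\cdot)]\ge V(t,\cdot).
\]
At a point where $V<v$, equality holds for small $h$, because $\cV_{t,s}[v(s,\cdot)]\to v(t,\cdot)$ as $s\downarrow t$. By Proposition \ref{prop:verify}, $V$ is a strong subsolution, and it satisfies the supersolution inequality wherever $V<v$. At a point where $V=v$, any $\Phi\in\cX$ that touches $V$ from below also touches $v$ from below, and Proposition \ref{prop:super} applies. Hence $V$ is a free solution.

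The same $V$ works for $\beta_C>0$. Indeed, $V$ is constant in the direction $\one$. So $\Delta\Phi\ge0$ wherever $\Phi\in\cX$ touches $V$ from above, and $\Delta\Phi\le0$ wherever it touches from below. The additional term in \eqref{eq:HJ} has the right sign in both cases.
\end{proof}

\begin{remark}
Allowing local extrema in the definition of free solution does not restore uniqueness. If $\eta$ is small, the proof of Proposition \ref{prop:super} uses $\Phi\le v$ only near $z_0$. In Proposition \ref{prop:verify}, local touching can be made global by adding to $\Phi$ a smooth function of $\norm{X-X_0}^2$ that vanishes near $0$ and is affine at infinity.
\end{remark}

\subsection{A semicontinuous subsolution}\label{subsec:usc}

The hypothesis on $u$ in Theorem \ref{thm:tracial} cannot simply be dropped. Let $d\ge1$ and $\beta_F=0$. Let $Z\subset\cH$ be the space of scalar tuples, and put $g(X)=\max\{0,1-\operatorname{dist}(X,Z)\}$ and $u(t,X)=1_Z(X)$.

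Suppose that a tracial test function $\Phi$ touches $u$ from above. Then $\nabla\Phi=0$ at the touching point: off $Z$ this is clear, and on $Z$ it follows from Lemma \ref{lem:basic}(i). Also $G\Phi\ge0$ there, because the common noise preserves $Z$. So $u$ is a tracial subsolution. However, a small constant control orthogonal to $Z$ shows that $\oV(t,0)<1=u(t,0)$ for $t<T$.

\appendix

\section{Smooth test functions in one variable}\label{app}

Let $d=1$. Then $\Sigma_1^2$ is the classical Wasserstein space $\mathcal P_2(\bR)$ \cite{BV}. Equivalently, if $\mathsf q_X$ denotes the increasing quantile function of $X$,
\begin{equation}\label{eq:cov}
\sup_{X'\sim X}\ip{X',Y}=\int_0^1\mathsf q_X\mathsf q_Y .
\end{equation}
Call a function of $X$ alone \emph{smooth} if it belongs to $\cX$. If $\varphi''=c+\chi$ with $c\in\bR$ and $\chi\in C_c^\infty(\bR)$, then $F_\varphi(X)=\tau(\varphi(X))$ is smooth. Indeed, write $\chi(x)=\int e^{isx}\widehat\chi(s)\,ds$. Duhamel's formula gives
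\[
\Hess F_\varphi(X)[A,B]=c\,\tau(AB)+\int\widehat\chi(s)\int_0^1\tau\big(e^{irsX}Ae^{i(1-r)sX}B\big)\,dr\,ds .
\]
Since $\norm{e^{isX}-e^{isY}}_2\le|s|\norm{X-Y}$, both $\Lip\nabla F_\varphi$ and the constant in \eqref{eq:hess} are at most $|c|+\int(1+|s|)|\widehat\chi(s)|\,ds$.

The next lemma supplies the three facts used in the proof of Lemma \ref{lem:approx}, whose notation we keep. For a variational principle related to (i), see Bertucci--Lions \cite{BL}.

\begin{lemma}\label{lem:one}
\begin{enumerate}
\item[(i)] Let $F:J\times\cH\to\bR$ be tracial and upper semicontinuous, with $F\le C-c\norm X^2$ for some $c>0$. For every $\eta>0$ there is a smooth $\pi$ with $|\pi|+\norm{\nabla\pi}+|G\pi|\le\eta\w$ such that $F-\pi$ attains its maximum.
\item[(ii)] The functions $\Psi_n$ in \eqref{eq:Psin} can be chosen as finite sums $\sum_i\chi_i(t)f_i(X)$, with $f_i$ smooth and with $\chi_i\in C^\infty$ constant for large $t$.
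\item[(iii)] With these choices, for small $\delta$, some element of $\cX$ lies above $u$ on $[0,T]\times\cH$, equals $u$ at $z_\delta$, and has the same gradient and the same value of $G$ as $\psi+\pi$ at $z_\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Fix $\varphi\in C^\infty(\bR)$ with $0\le\varphi(x)\le x^2$, vanishing on $[-1,1]$ and equal to $x^2$ for $|x|\ge2$. For $\ell\ge1$ put $T_\ell(X)=\ell^2\tau(\varphi(X/\ell))$. These functions are smooth with constants independent of $\ell$, and $T_\ell(X)\to0$ as $\ell\to\infty$.

Let $c_n=c_02^{-n}$ with $c_0$ small, and let $F_0=F$. Choose $z_n$ with $F_{n-1}(z_n)>\sup F_{n-1}-c_n^2$, and then $\ell_n$ with $T_{\ell_n}(z_n)<c_n$. Put $F_n=F_{n-1}-c_nT_{\ell_n}$ and $\pi=\sum c_nT_{\ell_n}$. Then $\sup F_n\ge\sup F_{n-1}-2c_n^2$. The points $z_n$ are bounded, so $\sup F_n\to\sup(F-\pi)$. It follows that $\sup(F-\pi)\ge\sup F_{n-1}-3c_n^2$.

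Since $F-\pi\le F_{n-1}-c_nT_{\ell_n}$, every maximizing sequence for $F-\pi$ satisfies $\limsup T_{\ell_n}\le3c_n$ for each $n$. Its laws are therefore uniformly square integrable, hence relatively compact in $\mathcal P_2(\bR)$. So the maximum is attained.

(ii) We first show that for each $Y$ and $\eta>0$, the function \eqref{eq:cov} of $X$ is within $\eta\w$ of a smooth, convex, Lipschitz function. Approximating $\mathsf q_Y$ in $L^2$ by increasing step functions, it suffices to treat the function $\tau(X)$, which is already smooth, and the functions
\[
\int_{1-a}^1\mathsf q_X=\min_{y\in\bR}\big\{ay+\tau((X-y)_+)\big\},\qquad0<a<1 .
\]
The minimum is attained at a point with $y^2\le\norm X^2/\min\{a,1-a\}$. Let $\varphi$ be the convolution of $x_+$ with an even mollifier supported in $[-\eta,\eta]$. Then
\[
\kappa(X)=\min_{y\in\bR}\big\{ay+\eta y^2+F_\varphi(X-y)\big\}
\]
is convex, $1$-Lipschitz, and within $C_a\eta\w$ of the previous function. Its minimizer $y(X)$ is Lipschitz. Writing $D=\Hess F_\varphi(X-y(X))$, implicit differentiation gives
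\[
\Hess\kappa(X)[A,B]=D[A,B]-\frac{D[A,1]\,D[B,1]}{2\eta+D[1,1]},\qquad D[1,1]\ge0 .
\]
So $\kappa$ is smooth.

Now fix $t$. The function $\Xi=\frac K2\norm\cdot^2-\Psi(t,\cdot)$ is convex, continuous and tracial. Let $X_1=0,X_2,\dots$ have dense laws, and let $Y_j$ be a subgradient of $\Xi$ at $X_j$. By \eqref{eq:cov},
\[
\Xi(X)\ge\Xi(X_j)-\ip{X_j,Y_j}+\int_0^1\mathsf q_X\mathsf q_{Y_j},
\]
with equality at $X=X_j$. For $j\le n$, approximate the right side as above by a smooth convex Lipschitz function $\Xi_j$. For $\eta$ small and sufficiently good approximations, the function
\[
f=\tfrac K2\norm\cdot^2-\eta\log\sum_{j\le n}e^{\Xi_j/\eta}+\sqrt\eta\,\w
\]
is smooth and $\frac32K$-semiconcave. It lies above $\Psi(t,\cdot)$, and exceeds it by at most $1/n$ at $X_1,\dots,X_n$.

Construct such functions for the times $t=i/n$, combine them by a smooth partition of unity in $t$ of mesh $1/n$, and add $C\w/n$. Finitely many terms suffice, because $\Psi$ is constant in $t$ for large $t$. For large $n$, the resulting $\Psi_n\ge\Psi$ is $2K$-semiconcave, and it converges to $\Psi$ at each $(t,X_j)$. Semiconcavity gives
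\[
\Psi_n(t,X)\le2\Psi_n(t,0)-\Psi(t,-X)+2K\norm X^2\le C\w(X).
\]
Thus the $\Psi_n(t,\cdot)$ are locally equi-Lipschitz, and they converge everywhere.

(iii) The function $\psi=R_\delta\Psi_n$ is an average of translates of $\Psi_n$. Choosing $S$ free from all the vectors involved, we see that $\psi$ satisfies the estimates defining $\cX$ on bounded sets. Let $c=(u-\psi-\pi)(z_\delta)$, and choose $C$ with $C\w\ge u$. Let $\zeta=\zeta(t,\norm X^2)$ be a smooth cutoff with values in $[0,1]$ and bounded support in $J\times\cH$, equal to $1$ near $z_\delta$. Then
\[
\zeta\,(\psi+\pi+c)+(1-\zeta)\,C\w
\]
belongs to $\cX$, lies above $u$, and agrees with $\psi+\pi+c$ near $z_\delta$. The values of $G$ at $z_\delta$ also agree, because $\norm{\xi_h}$ has Gaussian tails.
\end{proof}

\end{document}
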